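\documentclass[12pt,a4paper]{amsart}
\usepackage{fullpage,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dia}[1]{\langle #1 \rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\primes}{Primes}
\DeclareMathOperator{\sdim}{strdim}
\DeclareMathOperator{\perdim}{perdim}

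\begin{document}

\title[Prime order torsion and Hecke correspondences]
{Prime order torsion on elliptic curves\\ and Hecke correspondences of small degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S(d)$ be the set of primes that occur as orders of rational points on
elliptic curves over number fields of degree~$d$. Derickx and Stoll proved that
$\max S(d)\le 3d+1$ for large~$d$, assuming that only $o(\log p)$ newforms of
weight~$2$, prime level~$p$ and nontrivial character have central value zero.
We obtain this sharp bound from a much weaker hypothesis. It allows
$p^{1/2-\varepsilon}$ such newforms for each character of bounded order and a
constant times $p\log p$ of them in total, and it ignores all newforms whose
coefficient field has bounded degree. A hypothesis of the same kind gives
$\max S(d)\le d^{2/3+o(1)}$ for odd~$d$, with the best possible exponent.
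Both results follow from an unconditional inequality that is polynomial, instead
of exponential, in the number of these newforms.
\end{abstract}

\keywords{Elliptic curve, torsion point, modular curve, Hecke correspondence}
\subjclass[2020]{Primary 11G05, 11G18; Secondary 11F67, 14G05}
\maketitle

\section{Introduction}

The torsion subgroup of an elliptic curve over a number field~$K$ is finite.
Mazur~\cite{Maz77} determined the groups that occur for $K=\Q$, and
Merel~\cite{Mer96} showed that in general their orders are bounded in terms of
$[K:\Q]$ alone. The essential case is that of points of prime order, for which
another proof has recently appeared in~\cite{Yap26}. We are concerned with the
size of the bound in this case.

\begin{definition}
For $d\ge1$, let $S(d)$ be the set of primes~$p$ for which some elliptic curve
over some number field of degree~$d$ has a rational point of order~$p$. The set
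of primes up to~$x$ is denoted $\primes(x)$.
\end{definition}

Oesterl\'e proved that $\max S(d)\le(3^{d/2}+1)^2$; see
\cite[Section~6]{DKSS23}. In the other direction, curves with $j$-invariant zero
show that $3d+1\in S(d)$ whenever $3d+1$ is prime~\cite{CCS13}. Derickx and
Stoll~\cite{DS25} showed that this example is extremal for large~$d$, provided
that the following newforms are very rare.

\begin{definition}
Let $p$ be a prime and $\chi$ an even Dirichlet character modulo~$p$. A newform
$f\in S_2(\Gamma_1(p),\chi)$ is \emph{exceptional} if $L(f,1)=0$ and either
$\chi$ is not the trivial character~$\one$, or $\chi=\one$ and $f$ has root
number~$+1$. For $k\ge0$, let $s_k(\chi)$ be the number of exceptional newforms
with character~$\chi$ whose coefficient field has degree greater than~$k$
over~$\Q$.
\end{definition}

In the notation of~\cite{DS25}, we have $\sdim(p)=\sum_{\chi\ne\one}s_0(\chi)$
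and $\perdim(p)=s_0(\one)$. The hypotheses in the next statement are conjectured
there.

\begin{theorem}[{\cite[Corollaries 7.8, 9.2 and 9.6]{DS25}}]\label{thm:DS}\strut
\begin{enumerate}[\upshape(1)]
\item If $\sdim(p)=o(\log p)$, then $\max S(d)\le3d+1$ for all large~$d$.
\item If also $\perdim(p)=o(\log p)$, then $\max S(d)=o(d)$ for odd~$d$.
\item If $\sdim(p)$ and $\perdim(p)$ are bounded, then
      $\max S(d)\le d^{2/3+o(1)}$ for odd~$d$.
\end{enumerate}
\end{theorem}

\subsection{New results}

We replace these hypotheses by a condition on each character separately:
\begin{equation}\label{eq:hyp}
  s_k(\chi)\le\max\Bigl\{\sqrt{p^{\theta}/\ord(\chi)},\ \frac{\theta}{4}\log p\Bigr\}.
\end{equation}

\begin{theorem}\label{thm:main}
Fix $k\ge0$ and $0<\theta<1$.
\begin{enumerate}[\upshape(1)]
\item Assume that \eqref{eq:hyp} holds for all sufficiently large primes~$p$ and
      all nontrivial even characters~$\chi$ modulo~$p$. Then
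      $\max S(d)\le3d+1$ for all large~$d$, and
      \[ \limsup_{d\to\infty}\frac{\max S(d)}{d}=3. \]
\item Assume in addition that \eqref{eq:hyp} holds for $\chi=\one$ and all
      large~$p$. Then for odd~$d$,
      \[ \max S(d)\le d^{\,\beta+o(1)},\qquad\text{where}\quad
         \beta=\max\Bigl\{\frac23,\frac1{2-\theta}\Bigr\}<1. \]
      For $\theta\le\frac12$ we have $\beta=\frac23$, and this exponent cannot be
      lowered.
\end{enumerate}
\end{theorem}

So the threshold for a character of bounded order moves from $o(\log p)$ to
$p^{1/2-\varepsilon}$. Summed over all characters, it moves from $o(\log p)$ to a
constant times $p\log p$. Moreover, nothing is assumed about newforms of degree
at most~$k$. By the computations in \cite[Section~5]{DS25}, one has
$s_8(\chi)=0$ for all $\chi\ne\one$ and all $p<200\,000$.

The underlying estimates need no hypothesis. To state two of them, let $h(\Delta)$
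be the class number of the quadratic order of discriminant~$\Delta$, and put
\begin{align*}
  \calC(d)&=\bigl\{p\ge5\text{ prime}:\tfrac12h(\Delta)(p-1)\text{ divides $d$ for
             a discriminant }\Delta\in\{-p,-4p\}\bigr\},\\
  \calD(d)&=\bigl\{p\text{ prime}:p\in\{d'+1,\,2d'+1,\,3d'+1\}
             \text{ for an even divisor $d'$ of }d\bigr\}.
\end{align*}

\begin{theorem}\label{thm:uncond}
For every $k\ge0$ there is a constant $C_k$ such that the following holds for all
$d\ge1$ and all $p\in S(d)$.
\begin{enumerate}[\upshape(1)]
\item If $p\notin\calC(d)\cup\calD(d)$, then
      $p\le C_k\sqrt d\,(s+1)\log(s+2)$, where $s=\sum_\chi s_k(\chi)$.
\item In all cases, $p\le C_k\,d\,(s+1)^2\log^2(s+2)$, where $s=s_k(\one)$.
\end{enumerate}
\end{theorem}

In part~(1), the arguments of~\cite{DS25} give the factor $(3+2\sqrt2)^{s/2}$,
with $k=0$, in place of $(s+1)\log(s+2)$. Part~(2) involves only newforms
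for~$\Gamma_0(p)$. For instance, $\max S(d)=O(d)$ if the exceptional ones among
them have coefficient fields of bounded degree.

We have not been able to prove the bound $3d+1$ unconditionally.
Condition~\eqref{eq:hyp} remains open. Each space $S_2(\Gamma_1(p),\chi)$ has
dimension about $p/12$, and non-vanishing theorems such as those of~\cite{IS00}
only bound the number of exceptional newforms by a fixed fraction of the dimension.

The overall strategy is that of \cite[Section~7]{DKSS23} and~\cite{DS25}. A Hecke
correspondence that kills the Mordell--Weil group turns a point of small degree
into a function of small degree, which contradicts a lower bound for the gonality.
In~\cite{DS25} the correspondence is built from a polynomial in~$T_2$ with integer
coefficients, and this causes the exponential loss. We show in
Section~\ref{sec:ker} that polynomials in all Hecke operators can be used, and in
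Section~\ref{sec:crit} that a given point only requires us to deal with the powers
of one character. In Section~\ref{sec:ann} we then construct much smaller
correspondences in two ways. One uses the box principle, as in Siegel's lemma. The
other rests on the idea, which goes back to Cassels~\cite{Cas69} and
Loxton~\cite{Lox72}, that a cyclotomic integer with small conjugates is a short
sum of roots of unity. The remaining sections contain the applications.

\section{Kernels of polynomials in several Hecke operators}\label{sec:ker}

From now on $p\ge5$ is a prime. The cyclic group
$G=(\Z/p\Z)^\times/\{\pm1\}$ has a fixed generator~$g$, and even Dirichlet
characters modulo~$p$ are viewed as characters of~$G$. We use the model of
$X_1(p)$ over~$\Q$ that classifies pairs $(E,P)$ with $P$ of order~$p$. For
$a\in G$ and primes $q\ne p$, we have
\[ \dia{a}(E,P)=(E,aP),\qquad T_q(E,P)=\sum_{C}(E/C,\,P+C), \]
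where $C$ runs through the $q+1$ subgroups of~$E$ of order~$q$. The same formulas,
with $\dia{P}$ in place of~$P$, apply to~$X_0(p)$. These correspondences commute
and are defined over~$\Q$.

Let $\calH$ be the polynomial ring over $\Z[G]$ in the symbols $T_q$, $q\ne p$. It
acts on the divisors of $X_1(p)$ and~$X_0(p)$ and on their Jacobians. The
monomials in the~$T_q$ are $\tau_n=\prod_qT_q^{v_q(n)}$ for $p\nmid n$.

\begin{definition}
The \emph{length} of $t=\sum_{a,n}c_{a,n}\dia{a}\tau_n\in\calH$ is
\[ \|t\|=\sum_{a,n}|c_{a,n}|\prod_q(q+1)^{v_q(n)}. \]
For a character~$\chi$ of~$G$, let $t_\chi$ be the complex polynomial in the~$T_q$
obtained by substituting $\chi(a)$ for~$\dia{a}$. For a newform~$f$ with
character~$\chi$, let $t(f)$ be the value of~$t_\chi$ at $T_q=a_q(f)$.
\end{definition}

We have $\|tt'\|\le\|t\|\,\|t'\|$. If $|D|$ denotes the sum of the absolute values
of the multiplicities of the geometric points in a divisor~$D$, then
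$|tD|\le\|t\|\,|D|$. The number $t(f)$ is an algebraic integer and satisfies
$t(f^\sigma)=\sigma(t(f))$ for all automorphisms~$\sigma$ of~$\bar\Q$. Since
$|a_q(f)|\le2\sqrt q$, we also have $|t(f)|\le\|t\|$.

The next result extends the isogeny graph argument of \cite[Prop.~2.2]{DS25} from
one prime~$q$ to all of them.

\begin{proposition}\label{prop:ker}
Let $D\ne0$ be a finite linear combination, with complex coefficients, of
non-cuspidal complex points of $X_1(p)$ or of~$X_0(p)$. Let $u\ne0$ be a complex
polynomial in the~$T_q$. Then $uD\ne0$.
\end{proposition}

\begin{proof}
We attach a positive integer $c(E)$ to each complex elliptic curve~$E$. If $E$ has
complex multiplication, $c(E)$ is the conductor of~$\End(E)$. In each isogeny class
without complex multiplication we fix a curve~$E_0$, and let $c(E)$ be the degree
of a generator of $\Hom(E_0,E)\cong\Z$.

As $C$ runs through the subgroups of~$E$ of order~$q$, the ratio $c(E/C)/c(E)$
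takes values in $\{q,1,1/q\}$. It equals $q$ for at least one~$C$, and it equals
$1/q$ for at most one~$C$. This is the usual description of the $q$-isogeny graph
as a tree or a volcano; see~\cite{Sut13}.

For a non-cuspidal point~$x$, let $T_q^+x$ be the part of the sum $T_qx$ where the
ratio is~$q$. This is a nonzero effective divisor. Suppose that $x'$, with
underlying curve~$E'$, occurs in~$T_q^+x$ by way of an isogeny
$\phi\colon E\to E'$. Then the kernel of the dual isogeny is the unique subgroup
$C'\subset E'$ of order~$q$ with $c(E'/C')=c(E')/q$, and dividing $x'$ by~$C'$
gives $\dia{q}x$. So $x'$ determines~$x$. Hence the divisors $T_q^+x$ for
distinct~$x$ have disjoint supports, and $T_q^+$ is injective on linear
combinations of non-cuspidal points.

Write $u=\sum_nb_n\tau_n$, and let $N$ be maximal with $b_N\ne0$. Let $c_0$ be the
largest value of~$c$ on the support of~$D$, and let $D_0$ be the part of~$D$ where
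$c=c_0$. The part of~$uD$ where $c=Nc_0$ is
\[ b_N\prod_q(T_q^+)^{v_q(N)}D_0, \]
which is nonzero.
\end{proof}

\section{A criterion in terms of the gonality}\label{sec:crit}

We use the following known facts. Recall that $J_1(p)$ is isogenous to the product
of the abelian varieties~$A_f$ attached to the Galois orbits of newforms of
level~$p$, and $J_0(p)$ to the product of those with trivial character. An element
$t\in\calH$ with $t(f)=0$ acts as zero on~$A_f$.

\begin{enumerate}[(A)]
\item If $L(f,1)\ne0$, then $A_f(\Q)$ is finite \cite{KL89}, \cite[Cor.~14.3]{Kat04}.
\item Galois conjugates of exceptional newforms are exceptional
      \cite[Prop.~5.3]{DS25}.
\item The element $\eta=T_3-3\dia{3}-1$, of length~$8$, kills the rational torsion
      of $J_1(p)$ and of~$J_0(p)$. Indeed, rational torsion injects under reduction
      modulo~$3$, and $\eta$ kills the points over~$\mathbb{F}_3$ by the
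      Eichler--Shimura relation \cite[Thm.~8.7.2]{DSh05}. Up to normalization, this
      is \cite[Prop.~2.3]{DKSS23}.
\item Put $\gamma=325/2^{15}$. A non-constant function has degree at least
      $\gamma(p^2-1)/2$ on~$X_1(p)$, and at least $\gamma(p+1)$ on~$X_0(p)$. This
      follows from \cite{Abr96} and~\cite{Kim03}; see \cite[Thm.~3.3]{DS25}. Note
      that $8/\gamma<807$.
\end{enumerate}

\begin{definition}\label{def:ann}
Let $\chi$ be a character of~$G$. An element $t\in\calH$ is a
\emph{$\chi$-annihilator} if
\begin{enumerate}[(i)]
\item $t_\chi\ne0$;
\item $t(f)=0$ for every exceptional newform~$f$ whose character is a power of~$\chi$;
\item $t_\one=0$, in case $\chi\ne\one$.
\end{enumerate}
We write $\delta(\chi)$ for the least length of a $\chi$-annihilator.
\end{definition}

Such elements exist by Proposition~\ref{prop:delta} below. In what follows, a
closed point is identified with the sum of its geometric points.

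\begin{proposition}\label{prop:crit}
Let $x$ be a non-cuspidal closed point of degree~$d$ on~$X_1(p)$. Suppose that its
stabilizer $H\subseteq G$ is a proper subgroup, and let $\chi$ be a character
of~$G$ with kernel~$H$. Then
\[ p^2-1\le807\,\delta(\chi)\,d. \]
\end{proposition}

\begin{proof}
Let $t$ be a $\chi$-annihilator and put $\nu=\sum_{a\in H}\dia{a}$. Consider a
newform~$f$ with $L(f,1)=0$ and character~$\psi$. If $\psi$ is not a power
of~$\chi$, then it is nontrivial on~$H$, so $\nu(f)=0$. If $\psi=\one$, then
$t(f)=0$ by~(iii). In the remaining case, $t(f)=0$ by~(ii). By~(A), the group
$\nu t\,J_1(p)(\Q)$ is therefore finite.

By~(iii), $t$ maps every divisor to a divisor of degree zero. Let $z$ be a rational
cusp. Then
\[ \#H\cdot tx=\nu t(x-dz)+d\,\nu tz. \]
The class of the first summand is torsion, as we have just seen. The class of the
second is torsion by the Manin--Drinfeld theorem. So the class of~$tx$ is a
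rational torsion point, and (C) shows that $\eta tx$ is the divisor of a
function~$F$.

The closed points $\dia{a}x$ for $a\in G/H$ are distinct, so
$x_\chi=\sum_{a\in G}\bar\chi(a)\dia{a}x$ is nonzero. The group~$G$ acts on it
through~$\chi$. By~(i) and Proposition~\ref{prop:ker},
\[ \sum_{a\in G}\bar\chi(a)\dia{a}\,\eta tx=\eta_\chi t_\chi\,x_\chi\ne0. \]
Thus $\eta tx\ne0$, and $F$ is not constant. Now (D) gives
\[ \gamma(p^2-1)\le2\deg F=|\eta tx|\le8\,\|t\|\,d.\qedhere \]
\end{proof}

\section{Annihilators of small length}\label{sec:ann}

We write $\omega(M)$ for the number of prime divisors of~$M$, and $\varphi$ for
Euler's function. Put
\[ Q_M(X)=\prod_{\ell\mid M,\ \ell\text{ prime}}(1-X^{M/\ell}). \]
An $M$th root of unity is a zero of~$Q_M$ exactly when it is not primitive. Our
first lemma lifts cyclotomic integers to short combinations of diamond operators.

\begin{lemma}\label{lem:lift}
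Let $\chi$ have order~$M$ and put $\zeta=\chi(g)$. Let $\alpha\in\Z[\zeta]$, and
suppose that all conjugates of~$\alpha$ have absolute value at most~$R$. Then there
is $\tilde\alpha\in\Z[G]$ with
\[ \tilde\alpha_\chi=Q_M(\zeta)\,\alpha\qquad\text{and}\qquad
   \|\tilde\alpha\|\le2^{\omega(M)}R^2, \]
and such that $\tilde\alpha_\psi=0$ for every power~$\psi$ of~$\chi$ of order less
than~$M$.
\end{lemma}

\begin{proof}
Write $\alpha=A(\zeta)$ with $A\in\Z[X]$. Let $\sum_{i=0}^{M-1}c_iX^i$ be the
remainder of $AQ_M$ modulo $X^M-1$, and put $\tilde\alpha=\sum_ic_i\dia{g}^i$. Only
the bound on the length needs an argument.

When $Q_M$ is multiplied out, it has $2^{\omega(M)}$ terms with
coefficients~$\pm1$. Their exponents are distinct modulo~$M$, because a nonempty sum
$\sum\pm1/\ell$ over distinct primes is not an integer. At every $M$th root of
unity~$\xi$ with $Q_M(\xi)\ne0$, we have $|A(\xi)|\le R$. As the $c_i$ are
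integers, two applications of Parseval's identity give
\[ \sum_i|c_i|\le\sum_ic_i^2=\frac1M\sum_{\xi^M=1}|A(\xi)Q_M(\xi)|^2
   \le\frac{R^2}{M}\sum_{\xi^M=1}|Q_M(\xi)|^2=2^{\omega(M)}R^2.\qedhere \]
\end{proof}

The second lemma finds short relations among Hecke eigenvalues.

\begin{lemma}\label{lem:box}
Let $r$ and~$s$ be positive integers with $r\le\#G$. Let $\calF$ be a Galois stable
set of at most $rs$ newforms in $S_2(\Gamma_1(p))$. Then there is an element
\[ u=\sum_{i=0}^{r-1}\sum_nc_{i,n}\dia{g}^i\tau_n\in\calH, \]
with $c_{i,n}\in\{0,\pm1\}$ not all zero, such that $u(f)=0$ for all $f\in\calF$ and
\[ \|u\|\le r\bigl(111\,s\log_2(2rs)\bigr)^2. \]
\end{lemma}

\begin{proof}
Put $L=\log_2(2rs)\ge1$, $N=\lceil110sL\rceil\le111sL$ and $B=rN^2$. Let
$\mathcal N$ be the set of squarefree $n\le N$ with $p\nmid n$. The sum of $q^{-2}$
over all primes is less than $0.46$, and $p\ge5$, so $\#\mathcal N>N/3$.

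For each subset $I$ of $\{0,\dots,r-1\}\times\mathcal N$, put
$u_I=\sum_{(i,n)\in I}\dia{g}^i\tau_n$. For squarefree~$n$, the length of~$\tau_n$
is the sum of the divisors of~$n$. So $u_I$, and also any difference $u_I-u_{I'}$,
has length at most
\[ r\sum_{n\le N}\sum_{e\mid n}e=r\sum_{e\le N}e\lfloor N/e\rfloor\le B. \]
In particular, $|u_I(f)|\le B$ for all $f\in\calF$.

Cut the square $[-B,B]^2\subset\CC$ into $(3B)^2$ squares of side~$2/3$. Each of
them has diameter less than~$1$. The vectors $(u_I(f))_{f\in\calF}$ then lie in at
most $(3B)^{2rs}$ boxes. We have $3\cdot111^2<2^{16}$, $rs^2\le2^{2L-2}$ and
$L^2\le2^{L+1}$. Hence $3B<2^{3L+15}\le2^{18L}$, and there are fewer than
$2^{36rsL}$ boxes. The number of subsets~$I$ exceeds $2^{rN/3}>2^{36rsL}$.

So two subsets $I\ne I'$ give vectors in the same box. For $u=u_I-u_{I'}$, we get
$|u(f)|<1$ for all $f\in\calF$. Since $\calF$ is Galois stable, each $u(f)$ is an
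algebraic integer all of whose conjugates have absolute value less than~$1$. It is
therefore zero.
\end{proof}

\begin{proposition}\label{prop:delta}
Let $k\ge0$, let $\chi$ be a character of~$G$ of order~$M$, and put $s=s_k(\chi)$.
With implied constants depending only on~$k$, we have
\begin{enumerate}[\upshape(a)]
\item $\delta(\chi)\ll2^{\omega(M)}\,21^{s}$;
\item $\delta(\chi)\ll2^{\omega(M)}\varphi(M)\,(s+1)^2\log^2\bigl(2M(s+1)\bigr)$;
\item $\delta(\chi)\ll(s'+1)^2\log^2(s'+2)$ if $\chi\ne\one$, where
      $s'=\sum_{\psi\ne\one}s_k(\psi)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Only finitely many algebraic integers of degree at most~$k$ have all their
conjugates bounded by~$2\sqrt2$. Let $b_k\in\Z[X]$ be a monic polynomial that
vanishes at all of them. Then $b_k(T_2)$ kills every newform whose coefficient field
has degree at most~$k$, and its length depends only on~$k$.

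Let $f_1,\dots,f_s$ be the newforms counted by~$s_k(\chi)$. Suppose that
$v\in\calH$ satisfies
\begin{equation}\label{eq:v}
\begin{gathered}
  v_\chi\ne0,\qquad v(f_1)=\dots=v(f_s)=0,\\
  v_\psi=0\quad\text{for all powers $\psi$ of $\chi$ of order less than }M.
\end{gathered}
\end{equation}
Then $b_k(T_2)v$ is a $\chi$-annihilator. Indeed, by~(B), an exceptional newform
whose character is a power of~$\chi$ of order~$M$ is conjugate to an exceptional
newform with character~$\chi$. We construct~$v$ in two ways. Put $\zeta=\chi(g)$.

(a) By~(B), the polynomial
$\prod_{i=1}^s(X-a_2(f_i))=\sum_j\alpha_jX^j$ has coefficients in~$\Z[\zeta]$. The
conjugates of~$\alpha_j$ are bounded by $\binom sj8^{(s-j)/2}$. Take
$v=\sum_j\tilde\alpha_jT_2^j$, with $\tilde\alpha_j$ from Lemma~\ref{lem:lift}. Then
$v_\chi=Q_M(\zeta)\prod_i(T_2-a_2(f_i))$, so \eqref{eq:v} holds. Moreover,
\[ \|v\|\le2^{\omega(M)}\sum_{j=0}^s\binom sj^28^{s-j}3^j
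   \le2^{\omega(M)}(\sqrt8+\sqrt3)^{2s}\le2^{\omega(M)}21^s. \]

(b) By~(B), the $f_i$ have $\varphi(M)s$ Galois conjugates altogether. Apply
Lemma~\ref{lem:box} to these, with $r=\varphi(M)$ and with $s+1$ in place of~$s$.
The resulting~$u$ has $u_\chi\ne0$, because $1,\zeta,\dots,\zeta^{r-1}$ are linearly
independent over~$\Q$. So $v=Q_M(\dia{g})\,u$ satisfies~\eqref{eq:v}, and
$\|v\|\le2^{\omega(M)}\|u\|$.

(c) Apply Lemma~\ref{lem:box} to all the newforms counted by~$s'$, with $r=1$ and
with $s'+1$ in place of~$s$. The resulting~$u$ is a nonzero polynomial in the~$T_q$
with integer coefficients. Hence $(1-\dia{g})\,b_k(T_2)\,u$ is a $\chi$-annihilator
of the required length.
\end{proof}

\begin{corollary}\label{cor:theta}
Fix $k$ and~$\theta$. If $\chi$ satisfies~\eqref{eq:hyp}, then
$\delta(\chi)\le p^{\theta+o(1)}$ as $p\to\infty$, uniformly in~$\chi$.
\end{corollary}

\begin{proof}
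We have $2^{\omega(M)}\le p^{o(1)}$. If $s\le\frac\theta4\log p$, then
$21^s\le p^\theta$, and we use~(a). Otherwise $s\ge1$ and $Ms^2\le p^\theta$, and we
use~(b).
\end{proof}

\section{The set $S(d)$ for large $d$}\label{sec:large}

A prime $p\ge5$ lies in~$S(d)$ exactly when $X_1(p)$ has a non-cuspidal closed point
whose degree divides~$d$. For such points we obtain the following refinement of
\cite[Cor.~7.4]{DS25}.

\begin{corollary}\label{cor:cases}
Let $x$ be a non-cuspidal closed point of degree~$d$ on~$X_1(p)$, and let $m$ be the
degree of its image~$y$ on~$X_0(p)$. Then at least one of the following is true.
\begin{enumerate}[\upshape(a)]
\item $p^2-1\le807\,\delta(\chi)\,d$ for some character $\chi\ne\one$.
\item $d$ is even and $p\in\{2d+1,3d+1\}$.
\item $d=m(p-1)/2$.
\end{enumerate}
\end{corollary}

\begin{proof}
If (a) fails, then $x$ is stable under~$G$ by Proposition~\ref{prop:crit}. So $x$
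consists of all geometric points above~$y$. Hence $d=m(p-1)/(2e)$, where
$e=\#\Aut(E,\dia{P})/2$ is the ramification index of $X_1(p)\to X_0(p)$ at a point
$(E,P)$ of~$x$. If $e=1$, we are in case~(c).

If $e=2$ or $e=3$, then $\End(E)$ is the ring of integers of $\Q(\sqrt{-1})$ or
$\Q(\sqrt{-3})$, respectively. The prime~$p$ splits in this ring, so
$p\equiv1\bmod2e$, and $\dia{P}$ is the kernel of one of the two primes above~$p$.
The two resulting points of~$X_0(p)$ are interchanged by complex conjugation. So
$m=2$ and $d=(p-1)/e$, which is case~(b).
\end{proof}

\begin{theorem}\label{thm:large}
Under the hypothesis of Theorem~\ref{thm:main}~\textup{(1)}, we have for all
large~$d$ that
\[ S(d)\subseteq\primes(d+1)\cup\bigl\{\tfrac32d+1,\,2d+1,\,3d+1\bigr\}, \]
and that $S(d)\subseteq\primes(d+1)$ if $d$ is odd.
\end{theorem}

\begin{proof}
Let $p\in S(d)$. We may assume that $p>163$ and that \eqref{eq:hyp} holds for all
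$\chi\ne\one$ modulo~$p$. Apply Corollary~\ref{cor:cases} to a point of degree
$d'\mid d$.

In case~(a), Corollary~\ref{cor:theta} gives $p^{2-\theta-o(1)}\le d$. As
$\theta<1$, this implies $p\le d$ for large~$d$. In case~(b), $d'$ is even and
$p\in\{2d'+1,3d'+1\}$. Such a prime exceeds $d+1$ only if it is one of the three
listed values. In case~(c), we have $m\ge2$, since $X_0(p)$ has no non-cuspidal
rational point for $p>163$ \cite{Maz78}. So $p\le d'+1$.
\end{proof}

This proves Theorem~\ref{thm:main}~(1): the limit superior equals~$3$ because
$p\in S((p-1)/3)$ for each of the infinitely many primes $p\equiv1\bmod3$.

\section{Points of small degree on $X_0(p)$}\label{sec:X0}

Let $w$ be the Fricke involution of~$X_0(p)$. It is defined over~$\Q$ and commutes
with the~$T_q$. It acts on~$A_f$ as the negative of the root number of~$f$.

\begin{proposition}\label{prop:X0}
Let $y$ be a non-cuspidal closed point of degree~$m$ on~$X_0(p)$, and suppose that
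$p+1>807\,\delta(\one)\,m$. Then $wy=y$, and one of the following is true.
\begin{enumerate}[\upshape(a)]
\item $m=h(\Delta)$ for a discriminant $\Delta\in\{-p,-4p\}$.
\item $m$ is even, and the image of~$y$ on $X_0(p)/\langle w\rangle$ has degree~$m/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $Z=y-wy$, and let $t$ be a $\one$-annihilator of minimal length. The operator
$t(1-w)$ kills every factor~$A_f$ of~$J_0(p)$ with $L(f,1)=0$. By~(A), the class of
$2tZ=t(1-w)Z$ is torsion. By~(C), $\eta tZ$ is then the divisor of a function~$F$.
If $Z\ne0$, then $F$ is non-constant by Proposition~\ref{prop:ker}, and (D) gives
\[ \gamma(p+1)\le\deg F=\tfrac12|\eta tZ|\le8\,\delta(\one)\,m. \]
This contradicts our assumption, so $wy=y$.

We conclude as in \cite[Prop.~8.1]{DS25}. The involution~$w$ fixes either none or
all of the geometric points of~$y$. In the first case we get~(b). In the second,
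these points have the form $(E,\ker\alpha)$ with $\alpha\in\End(E)$ and
$\alpha^2=-p$. Then $\End(E)$ has discriminant $\Delta\in\{-p,-4p\}$. Since $E$
determines $\ker\alpha$, we have $m=[\Q(j(E)):\Q]=h(\Delta)$.
\end{proof}

Proposition~\ref{prop:delta}~(b) with $M=1$ says that
\begin{equation}\label{eq:delta1}
  \delta(\one)\ll_k(s_k(\one)+1)^2\log^2(s_k(\one)+2).
\end{equation}
Since $h(\Delta)\to\infty$, we obtain the conclusion of \cite[Thm.~8.5]{DS25} from a
weaker hypothesis.

\begin{corollary}
Assume that $s_k(\one)=o(\sqrt p/\log p)$ for some~$k$, and fix $m\ge1$. For all
large~$p$, every non-cuspidal point of degree~$m$ on~$X_0(p)$ has an image of
degree~$m/2$ on $X_0(p)/\langle w\rangle$. In particular, there is no such point if
$m$ is odd.
\end{corollary}

The trivial character alone also gives a bound for~$S(d)$.

\begin{proposition}\label{prop:linear}
If $p\in S(d)$ and $p\ge5$, then $p\le807\,\delta(\one)\,d$.
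\end{proposition}

\begin{proof}
We may assume that $6d<p-1$. Let $(E,P)$ be defined over a field of degree~$d$, with
$P$ of order~$p$. Let $y$ be the closed point of~$X_0(p)$ given by $(E,\dia{P})$; its
degree is at most~$d$. By Proposition~\ref{prop:X0}, it suffices to show that
$wy\ne y$.

Call a pair $(E',C')$ over~$\bar\Q_p$ \emph{formal} if $C'$ lies in the formal group
of a semistable model of~$E'$. This depends only on the corresponding point
of~$X_0(p)$. Embed the field of definition of $(E,P)$ in~$\bar\Q_p$ in any way. As
$p\ge5$, the curve~$E$ becomes semistable over an extension whose absolute
ramification index is at most $6d<p-1$. The formal group has no point of order~$p$
over such a field. So $(E,\dia{P})$ is not formal.

On the other hand, the formal group of~$E$ does contain a point of order~$p$
over~$\bar\Q_p$. This point is not in~$\dia{P}$. Its image therefore generates
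$E[p]/\dia{P}$, and it lies in the formal group of $E/\dia{P}$. So
$w(E,\dia{P})=(E/\dia{P},E[p]/\dia{P})$ is formal. Thus all $\bar\Q_p$-points of~$wy$
are formal and none of those of~$y$ is.
\end{proof}

Together with~\eqref{eq:delta1}, this proves Theorem~\ref{thm:uncond}~(2).

\section{Finer results on $S(d)$}\label{sec:finer}

We now combine the two preceding sections. The next statement is unconditional.

\begin{theorem}\label{thm:finer}
Let $p\ge5$ be a prime in~$S(d)$ that is not in $\calC(d)\cup\calD(d)$. Then there is
an even character~$\chi$ modulo~$p$ such that
\[ p^2-1\le1614\,\delta(\chi)\,d. \]
\end{theorem}

\begin{proof}
Apply Corollary~\ref{cor:cases} to a point of degree $d'\mid d$. In case~(a) we are
done, and in case~(b) we would have $p\in\calD(d)$. So assume that $d'=m(p-1)/2$,
where $m$ is the degree of a non-cuspidal point on~$X_0(p)$. The two alternatives in
Proposition~\ref{prop:X0} would give $p\in\calC(d)$ and $p\in\calD(d)$,
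respectively. Hence $p+1\le807\,\delta(\one)\,m$. Multiplying by $p-1$ gives the
claim with $\chi=\one$.
\end{proof}

Theorem~\ref{thm:uncond}~(1) follows from this, by Proposition~\ref{prop:delta}~(c)
and~\eqref{eq:delta1}.

\begin{proof}[Proof of Theorem~\ref{thm:main}~\textup{(2)}]
For odd~$d$, the set $\calD(d)$ is empty. By Siegel's theorem,
$h(\Delta)=p^{1/2+o(1)}$ for $\Delta\in\{-p,-4p\}$. So the primes in~$\calC(d)$ are
at most $d^{2/3+o(1)}$. By Theorem~\ref{thm:finer} and Corollary~\ref{cor:theta}, the
other primes in~$S(d)$ are at most $d^{1/(2-\theta)+o(1)}$.

To see that $\frac23$ cannot be lowered, we use the points from
\cite[Lemma~9.4]{DS25}. Let $p>3$ with $p\equiv3\bmod4$, and put $d=h(-p)(p-1)/2$.
Then $d$ is odd and $d=p^{3/2+o(1)}$. A curve~$E$ with complex multiplication of
discriminant~$-p$ gives a point $(E,\ker\sqrt{-p})$ of degree~$h(-p)$ on~$X_0(p)$.
The covering $X_1(p)\to X_0(p)$ is Galois of degree $(p-1)/2$, so every closed point
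above this one has degree dividing~$d$. Hence $\max S(d)\ge p=d^{2/3+o(1)}$.
\end{proof}

Finally, we record two direct consequences of Theorem~\ref{thm:uncond}~(1). They
should be compared with the inclusion $\primes(\sqrt{12d+1})\subseteq S(d)$ from the
proof of \cite[Prop.~3.6]{DS25}.

\begin{corollary}\strut
\begin{enumerate}[\upshape(1)]
\item If $\sdim(p)$ and $\perdim(p)$ are $o(\log p)$, then for all large~$d$,
      \[ S(d)\subseteq\primes\bigl(\sqrt d\,\log d\,\log\log d\bigr)
         \cup\calC(d)\cup\calD(d). \]
\item If the coefficient fields of exceptional newforms have bounded degree, then
      there is a constant~$C$ such that for all~$d$,
      \[ S(d)\subseteq\primes(C\sqrt d)\cup\calC(d)\cup\calD(d). \]
\end{enumerate}
\end{corollary}

Under the hypothesis of~(1), \cite[Cor.~9.2]{DS25} bounds the primes outside
$\calD(d)$ only by~$o(d)$. The conclusion of~(2) is obtained in
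\cite[Cor.~9.6]{DS25} under the stronger assumption that the number of exceptional
newforms at each prime level is bounded.

\end{document}
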